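\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\score}{\mathbf{score}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\ext}{\mathbf{ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}

\title{Planning in Deterministic POMDPs Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a deterministic POMDP the only uncertainty is the initial state. Since
Littman's work of 1996, the optimal value has been known to be \PSPACE-hard and
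computable in exponential time. We close this gap: the threshold problem is
\PSPACE-complete for discounted, average and total rewards, and for finite
horizons written in binary. It remains \PSPACE-complete without a prior, when a
randomizing agent maximizes her worst case, minimizes regret, or has to meet
linear constraints. The same holds for teams of agents with shared randomness.
With private randomness, the discounted worst-case and regret problems are
undecidable, already for two agents who observe nothing.
\end{abstract}

\section{Introduction}

Partially observable Markov decision processes (POMDPs) model an agent who acts
without seeing the state of the system she controls. Deciding whether she can
reach a given expected payoff is undecidable, even with
discounting~\cite{mhc03}. In many applications, however, nothing is left to
chance once the process has started. A fault, a secret code or a map is fixed at
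the outset, and from then on every action has a determined effect and returns a
determined observation. Such models are called \emph{deterministic
POMDPs}~\cite{littman96,bonet09}. The agent faces one of finitely many
\emph{scenarios} and does not know which.

If she has a prior on the scenarios, she can maximize her expected payoff. If she
has none, she can maximize her payoff in the worst scenario. She can also minimize
her \emph{regret}, the largest amount by which she falls short of what she would
have earned had she known the scenario. These goals lead to different strategies,
and the last two call for randomization.

\begin{example}[Repairing a machine]
A machine has one of two faults. The right repair earns $12$ for the first fault
and $6$ for the second. The wrong repair ruins the machine and earns nothing. A
test identifies the fault but takes one period, and the discount factor is $2/3$.
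The useful strategies are to repair the first fault at once, to repair the second
at once, or to test and then repair. Their payoffs in the two scenarios are
\[
 R_1=(12,0),\qquad R_2=(0,6),\qquad T=(8,4).
\]
With the prior $(0.9,0.1)$, the best choice is $R_1$. The best worst case is
$4.8$, obtained by $\frac35T+\frac25R_2$. The least regret is $3$, obtained by
$\frac34T+\frac14R_1$. Without randomization, the best worst case and the least
regret are both $4$.
\end{example}

\subparagraph{Previous works.}
Littman~\cite{littman96} observed that a belief is determined by a table giving
the current state in each scenario that is still possible. A deterministic POMDP
is therefore equivalent to an MDP of exponential size, and its value can be
computed in exponential time. He also proved that the existence of a zero-cost
strategy is \PSPACE-complete, and \NP-complete for polynomial horizons. For general
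rewards and an infinite horizon, this leaves a gap between \PSPACE{} and
exponential time.

To our knowledge the gap has remained open. Bonet~\cite{bonet09} showed that the
existence of a finite-cost strategy is \NP-complete for models of polynomial
diameter. Vessaire et al.~\cite{vessaire23} improved the bound on the number of
beliefs, which stays exponential. Recent work still computes the value through the
exponential MDP~\cite{fgkpv26}. For the worst case over several deterministic
environments, Bovy et al.~\cite{bovy26} proved \NP-completeness when the horizon
is finite and written in unary. You et al.~\cite{you25} introduced the multi-agent
model, with a solver that finds locally optimal strategies.

\subparagraph{Contributions.}
Our results are listed in Table~\ref{tab:results}. With a prior, the argument is
short. A strategy is a single path in an exponential graph with one weight per
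scenario, and optimal paths can be found by a shallow parallel computation.

Without a prior we have to solve a linear program over all these paths. The
relevant paths can be exponentially long, and their payoffs can have exponentially
many bits, so neither can be stored. Our main tool solves such a program, for a
graph of size $n$ with $d$ weights and $m$ constraints, in space polynomial in
$d$, $m$ and $\log n$ (Proposition~\ref{pro:graphs}).

The upper bound extends to teams who share their random choices. We show that this
assumption cannot be dropped. Independent coins let two agents multiply discounted
sums, and six such products suffice to simulate a two-counter machine.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & With a prior & Worst case, regret, constraints\\
\hline\hline
one agent & \PSPACE-c (Thm.~\ref{thm:prior}) & \PSPACE-c (Thm.~\ref{thm:robust})\\
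team, shared randomness & \PSPACE-c (Thm.~\ref{thm:shared}) & \PSPACE-c (Thm.~\ref{thm:shared})\\
team, private randomness & \PSPACE-c (Thm.~\ref{thm:shared}) & undecidable (Thm.~\ref{thm:private})\\
\hline
\end{tabular}
\caption{Complexity of the threshold problem. The completeness results hold for
all four payoff functions. Undecidability is for the discounted sum and
non-strict thresholds.}
\label{tab:results}
\end{table}

\subparagraph{Other related works.}
Papadimitriou and Tsitsiklis~\cite{pt87} showed that fully observable
deterministic MDPs with one objective are in \textsf{NC}. We use their method of
doubling path lengths. Choosing one action for every possible private history at
once is standard in decentralized control~\cite{nmt13}.

The number of optimal paths under parametric weights was bounded by
Gusfield~\cite{gusfield80} for one parameter, and in~\cite{gr19,bfp22,cgr} for
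several. Following a parallel algorithm round by round on all parameter values
goes back to Megiddo~\cite{megiddo83} and Mulmuley~\cite{mulmuley99}. We use this
idea in Proposition~\ref{pro:cover}. What we add there is an enumeration in small
space when the number of parameters is not fixed.

For stochastic POMDPs with several environments, the finite-horizon problem is
\PSPACE-complete~\cite{bcchm26}. Teams who randomize independently, and the
polynomial constraints that this creates, are studied in~\cite{vsk97,bhmst26}.

\subparagraph{Structure of the paper.}
Sect.~\ref{sec:prelim} fixes the model. Sect.~\ref{sec:prior} treats planning with
a prior, Sect.~\ref{sec:robust} planning without one, and Sect.~\ref{sec:team}
teams. Three proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$ and
$\Delta_d=\{\mu\in\R_{\ge0}^d:\sum_i\mu_i=1\}$. Numbers are given in binary.

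A \emph{deterministic POMDP} $M$ has finite sets $S$, $A$ and $O$ of states,
actions and observations, functions
\[
 \delta:S\times A\to S,\qquad \obs:S\times A\to O,\qquad r:S\times A\to\Q,
\]
and a list $s_1,\dots,s_d$ of initial states. In \emph{scenario} $i$ the process
starts in $s_i$. When action $a$ is played in state $s$, the agent earns $r(s,a)$
and observes $\obs(s,a)$, and the state becomes $\delta(s,a)$. Rewards are not
observed. The model is \emph{blind} if $|O|=1$. Environments with different
dynamics are covered by taking their disjoint union.

A \emph{pure strategy} is a function $O^*\to A$. A \emph{strategy} is a Borel
probability distribution on pure strategies. By Kuhn's theorem, this is equivalent
to randomizing at every step.

\subparagraph{Payoff functions.}
Let $r_{i,t}$ be the expected reward of a strategy $\sigma$ in scenario $i$ at time
$t\ge0$. The payoff $\Val_i(\sigma)$ is one of the following:
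\begin{itemize}
\item the \emph{discounted sum} $\sum_{t}\lambda^tr_{i,t}$, for a rational
$\lambda\in(0,1)$;
\item the \emph{mean payoff} $\liminf_{T}\frac1T\sum_{t<T}r_{i,t}$;
\item the \emph{finite-horizon sum} $\sum_{t<H}\lambda^tr_{i,t}$, for an integer
$H\ge1$ and a rational $\lambda\in(0,1]$;
\item the \emph{total reward} $\sum_tr_{i,t}\in[-\infty,0]$, when $r\le0$.
\end{itemize}
The parameters $\lambda$ and $H$ are part of the input. For mean payoff and total
reward we set $\lambda=1$. Total reward covers the expected-cost criterion
of~\cite{bonet09}, with inapplicable actions leading to a trap of reward $-1$. We
write $\Val(\sigma)$ for the vector of the $d$ payoffs.

\subparagraph{Scores and regret.}
Let $C\in\Q_{\ge0}^{m\times d}$ have no zero column, and let $b\in\Q^m$. Define
\[
 \score(\sigma)=\min_{j\in[m]}\bigl(C\,\Val(\sigma)-b\bigr)_j ,
\]
which is $-\infty$ if some payoff is $-\infty$. The \emph{value} is the supremum of
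the scores. The \emph{threshold problem} asks, given $\theta\in\Q$ and
${\rhd}\in\{\ge,>\}$, whether some $\sigma$ has $\score(\sigma)\rhd\theta$. This
covers the following goals.
\begin{itemize}
\item \emph{A prior} $\mu$. Delete the scenarios of probability zero, and take the
single row $C=\mu$ and $b=0$.
\item \emph{The worst case.} Take the identity matrix and $b=0$.
\item \emph{Regret.} Let $\opt_i=\sup_\sigma\Val_i(\sigma)$, which we assume
finite. The regret of $\sigma$ is $\max_i(\opt_i-\Val_i(\sigma))$. Its negative is
the score for the identity matrix and $b=\opt$. Here $b$ is not given in the input.
\item \emph{Constraints} on the expected payoffs for several reward functions. Take
one copy of $M$ and one row of $C$ for each function.
\end{itemize}

\subparagraph{Computing in small space.}
The space used by a machine does not include its read-only input or its write-only
output. Rationals are represented by fractions that need not be reduced.

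\begin{lemma}[from~\cite{borodin77,bcp83,berkowitz84}]\label{lem:space}
The following hold.
\begin{enumerate}
\item Sums and products of lists of integers, comparisons, and determinants of
integer matrices can be computed in space $O(\log^2n)$ on inputs of $n$ bits.
\item Suppose that one machine, given $t\in[T]$, computes a function $f_t$ in space
$s\ge\log T$. If all strings met in evaluating $f_T\circ\dots\circ f_1$ have length
at most $2^s$, then this composition can be computed in space $O(Ts)$.
\end{enumerate}
\end{lemma}

The second item is the usual method of recomputing each intermediate bit when it is
needed. Thus a polynomial-space machine can pass exponentially long strings through
polynomially many stages.

\section{Planning with a prior}\label{sec:prior}

In this section we translate a deterministic POMDP into a graph, and the graph into
a circuit of polynomial depth. Evaluating the circuit gives the following result.

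\begin{theorem}\label{thm:prior}
For each of the four payoff functions, the threshold problem with a prior is
\PSPACE-complete.
\end{theorem}

\subparagraph{From strategies to paths.}
A \emph{weighted graph} $G$ has a finite vertex set $V$, an initial vertex $v_I$,
and edges $e$ with weights $w(e)\in\Q^d$. Parallel edges are allowed, and every
vertex has an outgoing edge. A \emph{play} is an infinite path from $v_I$. The
payoff vector of a distribution on plays is defined by the formulas of
Sect.~\ref{sec:prelim}, applied to the expected weights. Scores and values are
defined as before.

We define a graph $G_M$ that runs all scenarios side by side. Its vertices are the
pairs $(x,\sim)$, where $x\in S^d$ and $\sim$ is an equivalence relation on $[d]$.
In the initial vertex, $x=(s_1,\dots,s_d)$ and all scenarios are equivalent. From
$(x,\sim)$ there is one edge for each $a\in A^d$ that is constant on the classes of
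$\sim$. This edge has weight $(r(x_i,a_i))_{i\in[d]}$ and leads to $(x',\sim')$,
where
\[
 x'_i=\delta(x_i,a_i),\qquad
 i\sim'i'\iff i\sim i'\text{ and }\obs(x_i,a_i)=\obs(x_{i'},a_{i'}).
\]
The graph has exponential size and can be written out in polynomial space.

\begin{lemma}\label{lem:paths}
Every pure strategy determines a play of $G_M$ whose $t$-th weight is
$(r_{i,t})_{i\in[d]}$, and every play arises in this way. Hence $M$ and $G_M$ have
the same payoff vectors.
\end{lemma}
\begin{proof}
Fix a pure strategy $\sigma$. Let $x_i^t$ be the state and $h_i^t\in O^t$ the
sequence of observations at time $t$ in scenario $i$. Put $i\sim_ti'$ if
$h_i^t=h_{i'}^t$. The tuple $(\sigma(h_i^t))_i$ is constant on the classes of
$\sim_t$, and its edge leads from $(x^t,\sim_t)$ to $(x^{t+1},\sim_{t+1})$.

Conversely, take a play with vertices $(x^t,\sim_t)$ and labels $a^t$. Let $h_i^t$
be the sequence of the $\obs(x_i^u,a_i^u)$ for $u<t$. By induction, $i\sim_ti'$
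holds exactly when $h_i^t=h_{i'}^t$. So $\sigma(h_i^t)=a_i^t$ is well defined, and
any extension of $\sigma$ to $O^*$ produces the play.
\end{proof}

\subparagraph{From paths to circuits.}
A \emph{circuit} in dimension $d$ has gates on levels $0,\dots,T$, and one of them
is its output. Each gate $g$ denotes a finite set $\sem g\subseteq\Q^d$. Gates on
level $0$ are constants $\{x\}$. Every other gate takes its inputs from lower
levels and is of one of two kinds:
\begin{itemize}
\item a \emph{union} of any number of inputs, possibly none;
\item a \emph{sum} $\{\alpha x+\beta y:x\in\sem{g'},\ y\in\sem{g''}\}$, with
rational constants $\alpha,\beta\ge0$.
\end{itemize}
The \emph{depth} is $T$, and the \emph{size} is the number of bits in the
description.

Fix a graph $G$ with $N$ vertices. Let $W_\ell(u,v)$ be the set of vectors
$\sum_{t<\ell}\lambda^tw(e_t)$, where $e_0\dots e_{\ell-1}$ ranges over the paths
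from $u$ to $v$ with $\ell$ edges. For $\ell\ge2$ and $k=\lfloor\ell/2\rfloor$,
\begin{equation}\label{eq:doubling}
 W_\ell(u,v)=\bigcup_{y\in V}\bigl(W_k(u,y)+\lambda^kW_{\ell-k}(y,v)\bigr).
\end{equation}
Define a set $\Lambda$ of \emph{candidate payoffs} as follows. The unions range over
$v\in V$, $0\le k<N$ and $1\le\ell\le N$, and $Z$ is the set of vertices that lie on
a cycle all of whose edges have weight $0$.
\[
\Lambda=\begin{cases}
 \bigcup_{v,k,\ell}\bigl(W_k(v_I,v)+\frac{\lambda^k}{1-\lambda^\ell}W_\ell(v,v)\bigr)
   &\text{for the discounted sum,}\\[2pt]
 \bigcup_{v,k,\ell}\bigl(0\cdot W_k(v_I,v)+\frac1\ell W_\ell(v,v)\bigr)
   &\text{for mean payoff,}\\[2pt]
 \bigcup_{v}W_H(v_I,v)&\text{for a finite horizon,}\\[2pt]
 \bigcup_{v\in Z,\,k}W_k(v_I,v)&\text{for total reward.}
\end{cases}
\]
The term $0\cdot W_k(v_I,v)$ is empty unless $v$ can be reached in $k$ steps.

\begin{lemma}\label{lem:circuit}
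Let $G$, $\lambda$ and $H$ have total size $n$, with $H$ counted in unary.
\begin{enumerate}
\item A circuit for $\Lambda$ of size $n^{O(1)}$ and depth $O(\log n)$ can be
computed in space $O(\log^2n)$.
\item Every $x\in\Lambda$ is the payoff vector of an ultimately periodic play.
\item If a distribution on plays has a finite payoff vector $u$, then
$\Lambda\ne\emptyset$ and $\mu\cdot u\le\max_{x\in\Lambda}\mu\cdot x$ for all
$\mu\in\R_{\ge0}^d$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:prior}.

\subparagraph{Evaluating a circuit.}
A \emph{selection of level $t$} assigns to each gate $g$ of level at most $t$ an
element $\varphi(g)\in\sem g$, or $\bot$ if $\sem g$ is empty. It is \emph{optimal
for $\mu$} if each $\varphi(g)\ne\bot$ maximizes $\mu\cdot x$ over $\sem g$. There
is one selection $\varphi_0$ of level $0$, and it is optimal for every $\mu$.

Given $\varphi$ of level $t$ and $\nu\in\Q^d$, we extend $\varphi$ to a selection
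$\ext(\varphi,\nu)$ of level $t+1$. A sum gate receives
$\alpha\varphi(g')+\beta\varphi(g'')$, or $\bot$ if one of these values is $\bot$.
A union gate receives the first value $\varphi(g')\ne\bot$ among its inputs that
maximizes $\nu\cdot\varphi(g')$, or $\bot$ if there is none. Let $D(\varphi)$ be the
set of all differences $\varphi(g)-\varphi(g')$ of values other than $\bot$.

\begin{lemma}\label{lem:step}
Consider a circuit of size $n$.
\begin{enumerate}
\item If $\varphi$ is optimal for $\mu$ and $\sgn(a\cdot\nu)=\sgn(a\cdot\mu)$ for
all $a\in D(\varphi)$, then $\ext(\varphi,\nu)$ is optimal for $\mu$.
\item Every selection can be written with $n^{O(1)}$ bits. In this representation,
$\ext(\varphi,\nu)$ can be computed in space $O(\log^2(n+n'))$, where $n'$ is the
size of $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\alpha,\beta\ge0$, a linear form is maximized on a sum by maximizing it on
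both inputs. It is maximized on a union by the best of the inputs' maximizers. By
assumption, $\nu$ orders these maximizers as $\mu$ does. This proves the first item.

Let $K\le2^n$ be the product of all denominators in the circuit. By induction on
$t$, if $x\in\sem g$ and $g$ has level at most $t$, then $K^{t+1}x$ is an integer
vector and $\|x\|_\infty\le2^{(n+1)(t+1)}$. We represent a selection of level $t$ by
these integer vectors. Each new entry is obtained by a bounded number of nested
sums, products and comparisons, so Lemma~\ref{lem:space} applies.
\end{proof}

We can now prove the upper bound of Theorem~\ref{thm:prior}. By
Lemmas~\ref{lem:paths} and~\ref{lem:circuit}, the value for a prior $\mu$ is
$\max_{x\in\Lambda}\mu\cdot x$, and a pure strategy attains it. (It is $-\infty$ if
$\Lambda$ is empty.) The circuit obtained from $G_M$ has exponential size and
polynomial depth $T$. Applying $\ext(\cdot,\mu)$ to $\varphi_0$ a total of $T$ times
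produces a maximizer at the output gate. Each stage uses polynomial space, and so
does their composition.

\subparagraph{Lower bounds.}
Hardness for total reward with a prior is due to Littman~\cite{littman96}. In
Appendix~\ref{app:prior} we give one reduction that covers all the cases we need.

\begin{lemma}\label{lem:hard}
For each of the four payoff functions, the threshold problems for a prior, for the
worst case and for regret are \PSPACE-hard on blind models. For the discounted sum
this holds for every fixed rational $\lambda\in(0,1)$.
\end{lemma}

\section{Planning without a prior}\label{sec:robust}

We now allow several rows in $C$, so that the agent may have to mix plays.

\begin{theorem}\label{thm:robust}
For each of the four payoff functions, the threshold problem for arbitrary $C$ and
$b$ is \PSPACE-complete. So are the problems for the worst case and for regret.
\end{theorem}

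By the minimax theorem, the value is determined by a least favourable prior. We
cannot search for this prior directly, since it may be too long to store. Instead we
evaluate the circuit for all priors at once. On each level, a prior matters only
through its signs on $D(\varphi)$. We show that each sign pattern is realized by a
point with a short \emph{name}, even when its coordinates are long.

\subparagraph{Sampling the simplex.}
Let $D\subseteq\Q^d$ be finite, and let $e_1,\dots,e_d$ be the unit vectors. A
\emph{corner} of $D$ is a point $\nu\in\Delta_d$ that is the unique solution of
$\sum_i\nu_i=1$ together with $d-1$ equations $a\cdot\nu=0$, where
$a\in D\cup\{e_1,\dots,e_d\}$. A \emph{sample} of $D$ is the average of a non-empty
list of at most $d$ corners. A sample is thus named by at most $d^2$ indices into a
list of $|D|+d$ vectors, and it can be computed from its name by Cramer's rule.

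The \emph{cell} of a point $\mu\in\Delta_d$ is the polytope
\[
 Q_D(\mu)=\bigl\{\nu\in\Delta_d:\ \sgn(a\cdot\nu)\in\{0,\sgn(a\cdot\mu)\}
 \text{ for all }a\in D\bigr\}.
\]

\begin{lemma}\label{lem:samples}
Let $\mu\in\Delta_d$. Every vertex of $Q_D(\mu)$ is a corner of $D$. Moreover, some
sample $\nu$ of $D$ satisfies $\sgn(a\cdot\nu)=\sgn(a\cdot\mu)$ for all $a\in D$.
\end{lemma}
\begin{proof}
At a vertex, the tight constraints have rank $d$. Extending the equation
$\sum_i\nu_i=1$ to a basis of these constraints shows that the vertex is a corner.

The cell contains $\mu$ and has dimension at most $d-1$. By Carath\'eodory's
theorem, $\mu$ is a convex combination of at most $d$ of its vertices. Let $\nu$ be
their average. If $a\cdot\mu=0$, then $a$ vanishes at all these vertices. If
$a\cdot\mu>0$, then $a$ is non-negative at all of them and positive at one at least.
The case $a\cdot\mu<0$ is symmetric. In each case $a\cdot\nu$ has the required sign.
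\end{proof}

\subparagraph{Following all priors at once.}
The set $\Lambda$ may be doubly exponential in the size of $M$. The next result
replaces it by a list of singly exponential length.

\begin{proposition}\label{pro:cover}
Consider a circuit of size $n$, depth $T$ and dimension $d$, whose output denotes
$\Lambda$. In space polynomial in $d$, $T$ and $\log n$, one can compute a list $X$
of $n^{O(d^2T)}$ elements of $\Lambda$, each of $n^{O(1)}$ bits, such that
\[
 \max_{x\in X}\mu\cdot x=\max_{x\in\Lambda}\mu\cdot x
 \qquad\text{for all }\mu\in\R_{\ge0}^d .
\]
\end{proposition}
\begin{proof}
Define lists of selections by $\Phi_0=(\varphi_0)$ and
\[
 \Phi_{t+1}=\bigl(\ext(\varphi,\nu)\ :\ \varphi\in\Phi_t,\ \nu
 \text{ a sample of }D(\varphi)\bigr).
\]
We claim that for every $\mu\in\Delta_d$, some member of $\Phi_t$ is optimal for
$\mu$. This is true for $t=0$. If $\varphi\in\Phi_t$ is optimal for $\mu$, then
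Lemma~\ref{lem:samples} gives a sample $\nu$ with the same signs as $\mu$ on
$D(\varphi)$. By Lemma~\ref{lem:step}, $\ext(\varphi,\nu)$ is optimal for $\mu$,
which proves the claim.

Let $X$ list the values other than $\bot$ that the members of $\Phi_T$ give to the
output gate. These values lie in $\Lambda$. The claim gives the required equality on
$\Delta_d$, and scaling extends it to $\R^d_{\ge0}$.

It remains to bound the resources. Since $|D(\varphi)|\le n^2$ and $d\le n$, there
are $n^{O(d^2)}$ names of samples for each $\varphi$. Hence
$|\Phi_t|\le n^{O(d^2t)}$. A sample is used only for comparisons and is never stored
in a selection. So every selection has $n^{O(1)}$ bits by Lemma~\ref{lem:step}, and
every sample has $n^{O(1)}$ bits by Cramer's rule.

To compute $\Phi_{t+1}$ from $\Phi_t$, loop over the positions in $\Phi_t$ and over
the names. These counters take $O(d^2T\log n)$ bits. Skip a name if one of its
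linear systems is singular or has its solution outside $\Delta_d$. Otherwise output
$\ext(\varphi,\nu)$. This takes a bounded number of nested arithmetic operations on
data of $n^{O(1)}$ bits. One stage therefore uses space $O(d^2T\log n+\log^2n)$, and
Lemma~\ref{lem:space} composes the $T$ stages.
\end{proof}

\subparagraph{Deciding the threshold.}
We can now solve the problem on any weighted graph.

\begin{proposition}\label{pro:graphs}
Consider a graph with weights in $\Q^d$, one of the four payoff functions, a matrix
$C$ with $m$ rows, and a vector $b$. Let $n$ be their total size, with $H$ counted
in unary. The value can be computed in space polynomial in $d$, $m$ and $\log n$. If
it is finite, a distribution on finitely many ultimately periodic plays attains it.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{pro:cover} to the circuit of Lemma~\ref{lem:circuit} to
obtain $X$. If $X$ is empty, then so is $\Lambda$, and the value is $-\infty$.
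Otherwise put
\[
 Y=\{Cx-b:x\in X\},\qquad F(y)=\max_{p\in Y}y\cdot p,\qquad
 v^*=\min_{y\in\Delta_m}F(y).
\]
We show that $v^*$ is the value. Let $u$ be a finite payoff vector and let
$y\in\Delta_m$. Since $C^{\top}y\ge0$, Lemma~\ref{lem:circuit} and
Proposition~\ref{pro:cover} give
\[
 \min_j(Cu-b)_j\ \le\ (C^{\top}y)\cdot u-y\cdot b
 \ \le\ \max_{x\in X}(C^{\top}y)\cdot x-y\cdot b\ =\ F(y).
\]
So no score exceeds $v^*$.

Conversely, the minimax theorem for finite matrix games gives a distribution $\pi$
on $X$ with $\min_j\sum_x\pi_x(Cx-b)_j=v^*$. Draw $x$ according to $\pi$ and follow
an ultimately periodic play with payoff $x$. The resulting payoff vector is
$\sum_x\pi_xx$. This also holds for mean payoff, because averages converge along
such plays. The score is therefore $v^*$.

To compute $v^*$, let $D=\{p-p':p,p'\in Y\}$. Let $y^*$ minimize $F$, and choose
$p^*\in Y$ with $F(y^*)=y^*\cdot p^*$. For all $p\in Y$ we have
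$(p^*-p)\cdot y^*\ge0$, and hence $(p^*-p)\cdot y\ge0$ throughout the cell
$Q_D(y^*)$. So $F$ is linear on this cell and attains its minimum at a vertex. By
Lemma~\ref{lem:samples}, $v^*$ is the least value of $F$ at a corner of $D$.

A corner is named by $O(m\log(|Y|+m))$ bits, and $\log|Y|=O(d^2\log^2n)$. We loop
over these names and over $Y$. Of the best pair found so far we keep only the
indices, and we compare values using Lemma~\ref{lem:space}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Apply Proposition~\ref{pro:graphs} to $G_M$. Here $d$, $m$ and $\log n$ are
polynomial in the input, so the value is computed in polynomial space. A finite
value is attained, so it suffices to compare it with $\theta$. For regret, we first
compute each $\opt_i$ as the value of the model with the single scenario $i$. These
numbers have at most exponentially many bits, and Lemma~\ref{lem:space} passes them
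on as the vector $b$. Hardness is Lemma~\ref{lem:hard}.
\end{proof}

\begin{remark}
The proof only needs $G_M$ to be computable in polynomial space.
Theorems~\ref{thm:prior} and~\ref{thm:robust} therefore also hold when states,
actions and observations are bit strings and $\delta$, $\obs$ and $r$ are given by
Boolean circuits, provided the scenarios are listed.
\end{remark}

\begin{remark}
Our result does not cover an agent who has no prior and may not randomize. With two
blind scenarios of opposite rewards, one can then ask whether a given rational equals
$\sum_t\lambda^ta_t$ for some $a_t\in\{0,1\}$. This is the target discounted-sum
problem~\cite{bho15}, whose decidability is open.
\end{remark}

\section{Planning as a team}\label{sec:team}

We turn to the multi-agent model of~\cite{you25}. There is a finite set $J$ of
agents. Actions are tuples in $A=\prod_{j\in J}A_j$, and agent $j$ has her own
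observation function $\obs_j:S\times A\to O$. A pure strategy of agent $j$ is a
function $O^*\to A_j$. With \emph{shared randomness}, the team may use any
distribution on tuples of pure strategies. With \emph{private randomness}, it must
use a product distribution. All agents receive the same reward.

\begin{theorem}\label{thm:shared}
For each of the four payoff functions, the threshold problems of
Theorems~\ref{thm:prior} and~\ref{thm:robust} are \PSPACE-complete for teams with
shared randomness. With a prior, the same holds for private randomness.
\end{theorem}
\begin{proof}
Modify $G_M$ so that a vertex holds one equivalence relation $\sim^j$ on $[d]$ for
each agent. An edge is labelled by a tuple $a\in A^d$ such that, for each $j$, the
action of agent $j$ is constant on the classes of $\sim^j$. The edge refines
$\sim^j$ according to $\obs_j$. The proof of Lemma~\ref{lem:paths}, applied to each
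agent, matches plays with tuples of pure strategies. The graph still has exponential
size, so Proposition~\ref{pro:graphs} applies. With a prior, a single play is
optimal and no randomness is needed. Hardness holds already for one agent.
\end{proof}

Without a prior, private randomness changes the problem completely.

\begin{theorem}\label{thm:private}
Fix any rational $\lambda\in(0,1)$. For two blind agents with private randomness and
$37$ scenarios, it is undecidable whether the discounted payoff can be made at least
$0$ in every scenario. It is also undecidable whether the regret can be made at most
a given threshold.
\end{theorem}

We reduce from the halting problem for deterministic two-counter machines started
with both counters at zero~\cite{minsky67}. In one step, the state and the two zero
tests determine the next state and a change in $\{-1,0,1\}$ to each counter. A
counter at zero is never decremented. We let the halting state loop, so that the run
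$(q_k,c_k^1,c_k^2)_{k\ge0}$ is always infinite. We also put $c_k^0=0$.

\subparagraph{Encoding a run by power series.}
Let $\tau_0=10$ and $\tau_{k+1}=2\tau_k+1$. There are six \emph{tracks}
$(e,j)\in\{0,1\}\times\{0,1,2\}$. For each of them define
\[
 F_{e,j}(z)=\sum_{k\equiv e\ (\mathrm{mod}\ 2)}z^{\tau_k+c_k^j},
 \qquad P_{e,j}(z)=F_{e,0}(z)\,F_{e,j}(z).
\]
The product $P_{e,j}$ contains the monomial $z^{2\tau_k+c_k^j}$. It thus repeats each
counter value just in time for the next configuration to be written.

A \emph{transducer} is a deterministic finite-state machine. At each time $t\ge0$ it
reads a letter of $\{0,1,2\}^6$, then writes a letter of $\{0,1\}^6$, and it may
raise an alarm. We identify an infinite word with the six power series whose
coefficients it lists.

\begin{lemma}\label{lem:transducer}
All coefficients of the series $P_{e,j}$ lie in $\{0,1,2\}$. From the counter
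machine one can construct a transducer $\mathcal T$ such that:
\begin{enumerate}
\item on every input, $\mathcal T$ writes only zeros at time $0$;
\item on the input $(P_{e,j})$, it writes $(F_{e,j})$, and it raises an alarm if and
only if the machine halts.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:team}. We next show that six equations between
real numbers force the input to be the intended one.

\begin{lemma}\label{lem:rigid}
Let $0<\zeta\le1/10$. Suppose that $\mathcal T$ writes $(F'_{e,j})$ on an input
$(P'_{e,j})$, and that
\[
 P'_{e,j}(\zeta)=F'_{e,0}(\zeta)\,F'_{e,j}(\zeta)\qquad\text{for all tracks }(e,j).
\]
Then $P'_{e,j}=P_{e,j}$ for all tracks.
\end{lemma}
\begin{proof}
Suppose not. Let $n$ be the first time at which the two inputs differ, say on track
$(e,j)$. The two outputs agree before time $n$, and they have no constant terms. So
$F'_{e,0}F'_{e,j}$ agrees with $P_{e,j}$ in all degrees up to and including $n$.
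Hence the first non-zero coefficient of
\[
 R=F'_{e,0}F'_{e,j}-P'_{e,j}
\]
is in degree $n$, and it is an integer.

Let $i\ge1$. The coefficient of $F'_{e,0}F'_{e,j}$ in degree $n+i$ counts pairs of
exponents with sum $n+i$. Pairs in which both exponents are below $n$ are also
counted by $P_{e,j}$, so there are at most two of them. There are at most $2(i+1)$
other pairs. The coefficient of $R$ in this degree therefore has absolute value at
most $2i+4$, and
\[
 |R(\zeta)|\ \ge\ \zeta^n\Bigl(1-\sum_{i\ge1}(2i+4)10^{-i}\Bigr)
 \ =\ \frac{25}{81}\,\zeta^n\ >\ 0 .
\]
This contradicts the equation for track $(e,j)$.
\end{proof}

\subparagraph{Multiplying with independent coins.}
\begin{proof}[Proof of Theorem~\ref{thm:private}]
Choose $\ell\ge1$ with $\zeta=\lambda^\ell\le1/10$. An action of either agent
consists of a letter of $\{0,1,2\}^6$ and one bit per track. Only the letters played
at the times $\ell t$, for $t\ge0$, and the bits played at time $0$ matter. Call these
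bits $\alpha_{e,j}$ for the first agent and $\beta_{e,j}$ for the second. The first
agent's letters form a word $(P'_{e,j})$, which is fed to $\mathcal T$ and produces
$(F'_{e,j})$. A state records the scenario, the state of $\mathcal T$, the time
modulo $\ell$, and whether the time is $0$.

In a first scenario, the reward at time $\ell t$ is $-1$ if the agents' letters
differ or $\mathcal T$ raises an alarm. All its other rewards are $0$. Next, for each
track consider the three quantities
\begin{equation}\label{eq:three}
 \alpha_{e,j}-F'_{e,0}(\zeta),\qquad
 \beta_{e,j}-F'_{e,j}(\zeta),\qquad
 \alpha_{e,j}\beta_{e,j}-P'_{e,j}(\zeta).
\end{equation}
Each is a discounted sum of rewards: pay the first term at time $0$, and subtract the
$t$-th coefficient of the series at time $\ell t$. We add one scenario for each
quantity and one for its negative. This makes $1+36$ scenarios.

Suppose that the machine does not halt. Both agents play the word $(P_{e,j})$. The
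first sets $\alpha_{e,j}=1$ with probability $F_{e,0}(\zeta)$, and the second
independently sets $\beta_{e,j}=1$ with probability $F_{e,j}(\zeta)$. These numbers
lie in $[0,1]$. No alarm is raised, and all quantities in~\eqref{eq:three} have
expectation $0$. So every payoff is $0$.

Conversely, suppose that all payoffs are at least $0$. By the first scenario, almost
surely the two agents play the same word and no alarm is raised. The two words are
independent. So if $\pi$ is the probability that the first word has a given letter at
a given position, then $\pi=\pi^2$. Hence the word $(P'_{e,j})$ is almost surely
constant. By the other scenarios, all quantities in~\eqref{eq:three} have expectation
$0$. Using independence again,
\[
 P'_{e,j}(\zeta)=\mathbb E[\alpha_{e,j}\beta_{e,j}]
 =\mathbb E[\alpha_{e,j}]\,\mathbb E[\beta_{e,j}]
 =F'_{e,0}(\zeta)\,F'_{e,j}(\zeta).
\]
By Lemma~\ref{lem:rigid}, the word is $(P_{e,j})$. As no alarm is raised, the machine
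does not halt.

For regret, give the first agent an extra action $g_i$ for each scenario $i$. At time
$0$ it pays $3$ in scenario $i$ and $-3$ in all others, and then all later rewards
are $0$. At other times it acts like some fixed ordinary action. Ordinary payoffs are
at most $3$, so $\opt_i=3$ for all $i$. The regret is thus at most $3$ exactly when
all payoffs are at least $0$. The $37$ payoffs have a non-positive sum under ordinary
play, and a negative sum if some $g_i$ is played at time $0$. If all payoffs are at
least $0$, the extra actions therefore have probability zero at time $0$, and the
previous argument applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{bfp22} F.~Barth, S.~Funke, and C.~Proissl. An upper bound on the number of
extreme shortest paths in arbitrary dimensions. In \emph{ESA}, 2022.
\bibitem{berkowitz84} S.~J. Berkowitz. On computing the determinant in small parallel
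time using a small number of processors. \emph{Inf. Process. Lett.}, 18, 1984.
\bibitem{bho15} U.~Boker, T.~A. Henzinger, and J.~Otop. The target discounted-sum
problem. In \emph{LICS}, 2015.
\bibitem{bonet09} B.~Bonet. Deterministic POMDPs revisited. In \emph{UAI}, 2009.
\bibitem{borodin77} A.~Borodin. On relating time and space to size and depth.
\emph{SIAM J. Comput.}, 6, 1977.
\bibitem{bcp83} A.~Borodin, S.~Cook, and N.~Pippenger. Parallel computation for
well-endowed rings and space-bounded probabilistic machines. \emph{Inf. Control}, 58,
1983.
\bibitem{bovy26} E.~M. Bovy, C.~Probine, M.~Suilen, U.~Topcu, and N.~Jansen. On the
complexity gap between POMDPs and multi-environment POMDPs. arXiv:2610.15010, 2026.
\bibitem{bcchm26} L.~Brice, F.~Cano, K.~Chatterjee, T.~A. Henzinger, and S.~Muroya.
Multi-environment POMDPs with finite-horizon objectives. arXiv:2605.07537, 2026.
\bibitem{bhmst26} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee, and K.~S.
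Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.
\bibitem{cgr} Chillara, Gajjar, and Raja. Shortest paths with linear edge weights.
Preprint.
\bibitem{fgkpv26} N.~Fijalkow, A.~Ghosh, R.~Kniazev, G.~A. P\'erez, and
P.~Vandenhove. Approximating the reachability value of posterior-deterministic
POMDPs. arXiv:2602.07473, 2026.
\bibitem{gr19} K.~Gajjar and J.~Radhakrishnan. Parametric shortest paths in planar
graphs. In \emph{FOCS}, 2019.
\bibitem{gusfield80} D.~Gusfield. \emph{Sensitivity Analysis for Combinatorial
Optimization}. PhD thesis, UC Berkeley, 1980.
\bibitem{kozen77} D.~Kozen. Lower bounds for natural proof systems. In \emph{FOCS},
1977.
\bibitem{littman96} M.~L. Littman. \emph{Algorithms for Sequential Decision Making}.
PhD thesis, Brown University, 1996.
\bibitem{mhc03} O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of
probabilistic planning and related stochastic optimization problems. \emph{Artif.
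Intell.}, 147, 2003.
\bibitem{megiddo83} N.~Megiddo. Applying parallel computation algorithms in the
design of serial algorithms. \emph{J. ACM}, 30, 1983.
\bibitem{minsky67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.
\bibitem{mulmuley99} K.~Mulmuley. Lower bounds in a parallel model without bit
operations. \emph{SIAM J. Comput.}, 28, 1999.
\bibitem{nmt13} A.~Nayyar, A.~Mahajan, and D.~Teneketzis. Decentralized stochastic
control with partial history sharing: a common information approach. \emph{IEEE
Trans. Autom. Control}, 58, 2013.
\bibitem{pt87} C.~H. Papadimitriou and J.~N. Tsitsiklis. The complexity of Markov
decision processes. \emph{Math. Oper. Res.}, 12, 1987.
\bibitem{puterman94} M.~L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
\bibitem{vessaire23} C.~Vessaire, J.-P. Chancelier, M.~De~Lara, P.~Carpentier, and
A.~Rodr\'iguez-Mart\'inez. Complexity bounds for deterministic partially observed
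Markov decision processes. arXiv:2301.08567, 2023.
\bibitem{vsk97} B.~von Stengel and D.~Koller. Team-maxmin equilibria. \emph{Games
Econ. Behav.}, 21, 1997.
\bibitem{you25} Y.~You, A.~Schutz, Z.~Li, B.~Lacerda, R.~Skilton, and N.~Hawes.
Scalable solution methods for Dec-POMDPs with deterministic dynamics.
arXiv:2508.21595, 2025.
\end{thebibliography}

\appendix

\section{Missing Proofs From Section~\ref{sec:prior}}\label{app:prior}

\subsection{Proof of Lemma~\ref{lem:circuit}}

\subparagraph{The circuit.}
The set $W_0(u,v)$ is $\{0\}$ if $u=v$ and is empty otherwise. The set $W_1(u,v)$ is
a union of constants. Equation~\eqref{eq:doubling} gives gates for all $W_\ell(u,v)$
with $\ell\le n$, in depth $O(\log n)$. Two more levels give $\Lambda$. There are
$n^{O(1)}$ gates. The coefficients have $n^{O(1)}$ bits and are computed by
Lemma~\ref{lem:space}. Membership in $Z$ is a reachability question, which can be
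decided in space $O(\log^2n)$.

\subparagraph{Candidates are payoffs.}
For the discounted sum and for mean payoff, follow the path from $v_I$ to $v$ and
then repeat the cycle at $v$ forever. For total reward, follow the path to $v$ and
then repeat a cycle of zero edges. For a finite horizon, continue the path in any
ultimately periodic way.

\subparagraph{Candidates suffice.}
Fix $\mu\ge0$ and put $h=\max_{x\in\Lambda}\mu\cdot x$. For a finite horizon, the
payoff vector of every play lies in $\Lambda$, and we take expectations.

For the discounted sum, consider the scalar weights $\mu\cdot w(e)$. A finite
discounted MDP has an optimal strategy that is pure and
memoryless~\cite[Ch.~6]{puterman94}. Here its play is a path of fewer than $N$ edges
followed by a repeated cycle of at most $N$ edges. So every play has scalar payoff at
most $h$, and we take expectations.

For mean payoff, let $B=\max_e|\mu\cdot w(e)|$, so that $|h|\le B$. The first $T$
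edges of a play split into simple cycles and fewer than $N$ remaining edges. Each of
these cycles is reachable from $v_I$, so its mean scalar weight is at most $h$. The
scalar sum of the $T$ edges is therefore at most $Th+2NB$. Take expectations, divide
by $T$, and use that a sum of lower limits is at most the lower limit of the sum.

For total reward, $u$ is finite, so almost every play has a finite total in every
coordinate. Such a play takes only finitely many non-zero edges, and hence visits
$Z$. Remove the cycles from its prefix up to the first such visit. The remaining path
has fewer than $N$ edges, so its total is in $\Lambda$. As all weights are
non-positive, this total is at least that of the play in every coordinate. We
conclude by taking expectations.\qed

\subsection{Proof of Lemma~\ref{lem:hard}}

It is \PSPACE-complete to decide whether given complete deterministic finite automata
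$\mathcal A_1,\dots,\mathcal A_d$ over an alphabet $\Sigma$ accept a common
word~\cite{kozen77}. We may assume $d\ge2$. Let $L$ be the product of their numbers of
states. If there is a common word, then there is one of length less than $L$.

We build a blind model. Its states are those of the automata, together with two
absorbing states $\mathit{win}$ and $\mathit{lose}$. Scenario $i$ starts in the
initial state of $\mathcal A_i$. On the states of the automata, the actions behave as
follows.
\begin{itemize}
\item A letter of $\Sigma$ follows the transitions.
\item The action $\mathit{stop}$ sends accepting states to $\mathit{win}$ and all
others to $\mathit{lose}$.
\item For $i\in[d]$, the action $g_i$ sends the states of $\mathcal A_i$ to
$\mathit{win}$ and all others to $\mathit{lose}$.
\end{itemize}
Under a pure strategy, all scenarios leave their automata at the same time. They can
all enter $\mathit{win}$ if and only if there is a common word.

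Consider first the discounted sum, mean payoff, and the finite horizon $H=L+1$ with
$\lambda=1$. Let the reward be $1$ in $\mathit{win}$, $-d$ in $\mathit{lose}$, and $0$
elsewhere. If there is a common word, playing a shortest one and then $\mathit{stop}$
gives a positive payoff in every scenario. If there is none, the $d$ rewards have a
non-positive sum at all times, so $\sum_i\Val_i(\sigma)\le0$ for every $\sigma$.
Hence, both for the uniform prior and for the worst case, a positive score is possible
exactly when there is a common word.

In scenario $i$ it is optimal to play $g_i$ at once. So all $\opt_i$ equal one number
$c$, which is $\lambda/(1-\lambda)$, $1$ or $L$ in the three cases. A regret below $c$
is possible exactly when there is a common word.

For total reward, let the reward be $0$ in $\mathit{win}$ and $-1$ elsewhere. Then
$\opt_i=-1$ for all $i$. A common word gives a payoff of at least $-L$ in every
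scenario. Without one, the $d$ rewards sum to at most $-1$ at all times, so every
strategy has payoff $-\infty$ in some scenario.\qed

\section{Missing Proofs From Section~\ref{sec:team}}\label{app:team}

\subsection{Proof of Lemma~\ref{lem:transducer}}

We use throughout that $\tau_{k+1}>2\tau_k$ and $0\le c_k^j\le k<\tau_k/4$.

Each exponent of $F_{e,j}$ is more than three times the previous one. So an interval
$[t/2,t]$ contains at most one exponent of each of these series. If an exponent of
$F_{e,0}$ and an exponent of $F_{e,j}$ sum to $t$, then one of the two lies in
$[t/2,t]$. There are thus at most two such pairs, which bounds the coefficients of
$P_{e,j}$.

\begin{claim}\label{cla:read}
Let $k\equiv e\pmod2$ and $j\in\{0,1,2\}$.
\begin{enumerate}
\item The least degree $t>\tau_k$ in which $P_{e,0}$ has coefficient $1$ is $2\tau_k$.
\item The least degree $t\ge2\tau_k$ in which $P_{e,j}$ has a non-zero coefficient is
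$2\tau_k+c_k^j$.
\end{enumerate}
\end{claim}
\begin{proof}
Since $P_{e,0}=F_{e,0}^2$, its coefficient in degree $t$ is odd exactly when
$t=2\tau_i$ for some $i\equiv e$. An odd coefficient equals $1$. For $i<k$ we have
$2\tau_i<\tau_k$. This proves the first item.

The exponents of $P_{e,j}$ are the numbers $\tau_i+\tau_l+c_l^j$ with
$i\equiv l\equiv e$. The choice $i=l=k$ gives $2\tau_k+c_k^j$. If $i$ or $l$ exceeds
$k$, the exponent is greater than $4\tau_k$, and so greater than $2\tau_k+c_k^j$. In
the remaining case both are at most $k$ and one is at most $k-2$. The exponent is then
less than $\tau_k+\tau_k/4+\tau_k/4<2\tau_k$.
\end{proof}

The transducer writes $0$ except where stated. At time $\tau_0=10$ it writes $1$ on
the three tracks $(0,j)$. It then works in rounds. Round $k$ begins at time $\tau_k$,
when a $1$ is written on track $(e,0)$ with $e\equiv k$, and it has three steps.
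\begin{enumerate}
\item The transducer holds the state $q_k$, and it raises the alarm if $q_k$ is the
halting state. For $j\in\{1,2\}$, it knows whether $c_k^j=0$, since this is the case
exactly when it has just written $1$ on track $(e,j)$. It can therefore compute
$q_{k+1}$ and the changes $\gamma_j=c_{k+1}^j-c_k^j$. Put $\gamma_0=0$.
\item It waits for the next later time at which it reads $1$ on track $(e,0)$. By
Claim~\ref{cla:read}, this is time $2\tau_k$.
\item From that time on, inclusive, it waits separately for each $j\in\{0,1,2\}$ until
it reads a non-zero coefficient on track $(e,j)$. By Claim~\ref{cla:read}, this
happens at time $2\tau_k+c_k^j$. Exactly $1+\gamma_j\in\{0,1,2\}$ steps later, it
writes $1$ on track $(1-e,j)$.
\end{enumerate}
The last step writes at time $2\tau_k+1+c_k^j+\gamma_j=\tau_{k+1}+c_{k+1}^j$, as
required. In particular, it starts round $k+1$ at time $\tau_{k+1}$.

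Round $k$ ends by time $\tau_{k+1}+k+1<\tau_{k+2}$. So at most one round of each
parity is active at any time, and each round needs a bounded amount of memory. The
transducer is therefore finite-state. We define its transitions arbitrarily in
situations that do not occur on the input $(P_{e,j})$, subject to writing zeros at
time $0$. By induction on $k$, on that input it writes $(F_{e,j})$, and it raises the
alarm exactly when some $q_k$ is the halting state.\qed

\end{document}
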